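\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A curvature flow with a nonlocal term in all dimensions]{A curvature flow with a nonlocal term in all dimensions: singularities and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider domains in $\R^n$ whose boundaries move by mean curvature and by the normal derivative of the capacity potential. If the initial domain is star-shaped, or starts by moving inward, we prove in every dimension that there is a unique global weak flow. Its singularities are shrinking cylinders of multiplicity one, and they form a set of parabolic dimension at most $n-2$. After a finite time the flow is smooth, and it converges exponentially to the optimal ball. For $n\ge3$ singularities do occur, even from a round ball.
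\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\Omega_t\subset\R^n$ be bounded open sets containing $\overline{B_1}$. The subject of this paper is the motion
\begin{equation}\label{flow}
V=H-u_\nu^2\quad\text{on }\partial\Omega_t.
\end{equation}
Here $V$ is the inward normal velocity, $\nu$ is the outer normal, and $H$ is the sum of the principal curvatures. The function $u=u_{\Omega_t}$ is the capacity potential: it is harmonic in $\Omega_t\setminus\overline{B_1}$, equals $1$ on $\overline{B_1}$, and vanishes outside $\Omega_t$. This is the gradient flow of the area-Dirichlet energy of Athanasopoulos-Caffarelli-Kenig-Salsa \cite{ACKS}.

Yu \cite{Yu} proved short time well-posedness, constructed two kinds of weak flows, and asked about their regularity and long term behaviour. Cardaliaguet-Ley \cite{CL} had earlier developed viscosity solutions for laws of this type, with uniqueness in a generic sense. In the plane, Caffarelli-Yu \cite{CY} proved that if
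\begin{equation}\label{cy}
H>u_\nu^2\quad\text{on }\partial\Omega_0,
\end{equation}
then the flow stays smooth and converges to the stationary ball $B_{R_{opt}}$. Their proof uses that \eqref{cy} makes a curve convex. For $n\ge3$ it gives only mean convexity, and we shall see that their conclusion fails. One must then ask what the singularities are, and whether the flow recovers from them.

For the mean curvature flow of mean convex sets, the singularities are described by the theory of White \cite{W2,W3,W4}. Haslhofer-Kleiner \cite{HK} gave a second approach, based on the noncollapsing estimate of Andrews \cite{An}. Neither theory covers \eqref{flow}, and neither do results on smooth forcing terms such as \cite{HZ}. The term $u_\nu^2$ depends on the whole domain, and near a singularity one can hope only for a bound on its size.

We work under the following condition, which is weaker than \eqref{cy}:
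\begin{equation}\label{star}
x\cdot\nu+2s\,(H-u_\nu^2)>0\quad\text{on $\partial\Omega_0$, for some $s>0$.}
\end{equation}
Under \eqref{cy} it holds for large $s$. For small $s$ it holds for every domain with $x\cdot\nu>0$, and so for every convex domain. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge 2$, and let $\Omega_0\supset\supset B_1$ be a bounded connected smooth open set satisfying \eqref{star}. Then \eqref{flow} has a unique viscosity solution $\{\Omega_t\}_{t\ge0}$ starting from $\Omega_0$. It agrees with the smooth flow while the latter exists, and has the following properties.
\begin{enumerate}
\item There is a compact set $S\subset\R^n\times(0,\infty)$, of parabolic Hausdorff dimension at most $n-2$, outside which the free boundary is $C^\infty$ in space, $C^1$ in time, and satisfies \eqref{flow} classically.
\item At each point of $S$, every tangent flow is, up to rotation, a shrinking cylinder $\mathbb{S}^k(\sqrt{-2kt})\times\R^{n-1-k}$, $1\le k\le n-1$, with multiplicity one.
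\item For large $t$ the boundary $\partial\Omega_t$ is a smooth graph over $\partial B_{R_{opt}}$, and it converges to this sphere exponentially in every $C^m$ norm.
\end{enumerate}
If $n=2$, then $S$ is empty.
\end{thm}

In particular, in $\R^3$ the flow is smooth outside a compact set of times of dimension at most $1/2$. The set $S$ cannot be omitted.

\begin{thm}\label{example}
Let $n\ge3$ and let $R$ be large. The ball $\Omega_0=B_R(\frac R2e_n)$ satisfies \eqref{cy}, and its flow becomes singular before time $R^2/(2(n-1))$.
\end{thm}

We make no claim about data violating \eqref{star}, where the boundary can collide with itself and $u_\nu$ need not stay bounded.

Several ideas in the proof are borrowed. The quantity in \eqref{star} is the analogue of one used for star-shaped mean curvature flow by Smoczyk \cite{Sm} and Lin \cite{Lin}. Bounding $u$ by the distance function is taken from \cite{CY}. The plan of Section 5 (expanding holes, a Liouville theorem, sheeting) is White's \cite{W2}, as is the use of the gap between two sheets in Section 6. The use of positive Jacobi fields on cones goes back to Simon \cite{Si}.

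Three further ingredients allow this plan to work with a forcing that is only bounded.
\begin{itemize}
\item We do not regularise the nonlocal equation. We approximate its solution by smooth local flows that are forced to follow it, adding a penalisation of Lewy-Stampacchia type to the elliptic regularisation of \cite{ES,I1}.
\item We separate sheets by showing that the distance to the domain has no critical points.
\item We show that $u_\nu$ tends to zero at the vertex of a minimal cone. This is what excludes such cones when $n\ge8$.
\end{itemize}

The paper is organised as follows. Section 2 constructs the weak flow. Section 3 shows that \eqref{star} is preserved and bounds $u_\nu$. Section 4 introduces the approximation and the limit flows. Section 5 contains the sheeting theorem, and Section 6 classifies tangent flows. The two theorems are proved in Section 7.

\section{Preparatory results}

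We shift time so that the flow starts at $t=s$, with $s$ as in \eqref{star}. Points of space-time are written $X=(x,t)$, and the slices of sets $\K,\OO,\M$ are written $K_t,O_t,M_t$.

\subsection*{Balls}
On $\partial B_R$ one has $|u_\nu|=q(R):=(R^{n-1}\int_1^Rr^{1-n}dr)^{-1}$. Radial flows therefore solve
$$\dot R=\frac{Rq(R)^2-(n-1)}{R}.$$
The function $Rq(R)^2$ has negative derivative and goes from $\infty$ to $0$ on $(1,\infty)$. So there is exactly one stationary radius $R_{opt}$, and every radial flow converges to it monotonically and exponentially. Fix $1<\rho<R_{opt}<R_0$ with $\overline{B_\rho}\subset\Omega_0\subset\subset B_{R_0}$.

\subsection*{Viscosity solutions}
For a compact set $K$ and a bounded open set $O$, both containing $\overline{B_1}$, put
$$u_K=\inf_{T\supset K}u_T,\qquad u_O=\sup_{T\subset\subset O}u_T,$$
where $T$ runs over smooth bounded open sets containing $\overline{B_1}$. Then $u_K$ is the largest upper semicontinuous function that is at most $1$, vanishes outside $K$, and is subharmonic off $\overline{B_1}$. It vanishes at points of $\partial K\setminus\overline{B_1}$ that have an exterior ball. The function $u_{K_t}(x)$ is jointly upper semicontinuous if $\K$ is closed and bounded, and $u_{O_t}(x)$ is jointly lower semicontinuous if $\OO$ is open.

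A \emph{test function} at $X_0$ is a function $\phi$ with $\phi_t,\nabla\phi,D^2\phi$ continuous near $X_0$, $\phi(X_0)=0$ and $\nabla\phi(X_0)\ne0$. We write
$$V_\phi=-\frac{\phi_t}{|\nabla\phi|},\qquad H_\phi=-\dv\frac{\nabla\phi}{|\nabla\phi|}.$$
A subset of $\R^n\times[s,\infty)$ is \emph{left continuous} if each of its points with $t>s$ is a limit of its points with smaller times.

\begin{defi}\label{def}
Consider subsets of $\R^n\times[s,\infty)$ that are bounded on bounded time intervals and whose slices contain $\overline{B_1}$. Below, $t_0>s$, $\alpha\ge0$, and $\phi$ is a test function at $X_0$.

A closed left continuous set $\K$ is a \emph{subsolution} if $V_\phi\ge H_\phi-\alpha^2|\nabla\phi|^2$ at $X_0\in\K$ whenever, near $X_0$,
$$\phi\ge0\text{ on }\K\cap\{t\le t_0\}\quad\text{and}\quad u_{K_{t_0}}\le\alpha\phi\text{ on }K_{t_0}.$$

A relatively open set $\OO$ with left continuous complement is a \emph{supersolution} if $V_\phi\le H_\phi-\alpha^2|\nabla\phi|^2$ at $X_0\notin\OO$ whenever, near $X_0$,
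$$\{\phi>0,\ t\le t_0\}\subset\OO\quad\text{and}\quad u_{O_{t_0}}\ge\alpha\phi(\cdot,t_0).$$

A \emph{viscosity solution} is a supersolution $\OO$ with $O_s=\Omega_0$ whose closure is a subsolution with initial slice $\overline{\Omega_0}$. We then put $\Omega_t=O_{s+t}$.
\end{defi}

Smooth flows are viscosity solutions on their interval of existence. Since potentials increase with the set, a finite union of subsolutions is a subsolution.

\begin{lem}\label{barrier}
Let $\K$ be a subsolution, $U$ a bounded open set, and $\phi$ continuous on $\overline U\times[t_1,t_2]$. Suppose that $\phi$ is superharmonic in $\{\phi>0\}\setminus\overline{B_1}$, that $\phi\ge1$ on $\overline U\cap\overline{B_1}$, and that at each of its zeros $\phi$ is a test function with $V_\phi<H_\phi-|\nabla\phi|^2$. If $\phi>0$ on $K_{t_1}\cap\overline U$ and $\phi>u_{K_t}$ on $K_t\cap\partial U$ for all $t$, then $\phi>0$ on $K_t\cap\overline U$ for all $t$.
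\end{lem}

\begin{proof}
At the first time of failure, left continuity gives $\phi\ge0$ on $K_t\cap\overline U$, with equality at a point of $U$. The potential vanishes on $\{\phi=0\}$, because of exterior balls. The maximum principle in $U\cap\{\phi>0\}\setminus\overline{B_1}$ then gives $u_{K_t}\le\phi$ on $K_t\cap U$. This contradicts the definition with $\alpha=1$.
\end{proof}

We now use Perron's method. Let $\K$ be the closure of the union of all subsolutions whose initial slice lies in $\overline{\Omega_0}$, and let $\OO$ be its relative interior. Let $d_0$ be the signed distance to $\partial\Omega_0$, negative inside. Let $V_0$ be a smooth bounded extension of $(H-u_\nu^2)|_{\partial\Omega_0}$.

\begin{prop}\label{perron}
$\K$ is a subsolution, $\OO$ is a supersolution, $K_s=\overline{\Omega_0}$ and $O_s=\Omega_0$. Moreover:
\begin{enumerate}
\item[(a)] $K_t$ lies between the closed radial flows starting from $B_\rho$ and $B_{R_0}$.
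\item[(b)] For each $\sigma>0$ and all small $t-s$, we have $d_0\le-(t-s)(V_0-\sigma)$ on $K_t$.
\item[(c)] If $\overline{B_r(x)}\subset K_{t_1}$, then $K_t$ contains the concentric ball of radius $(r^2-2(n-1)(t-t_1))^{1/2}$ for $t\ge t_1$, as long as this radius is positive.
\end{enumerate}
\end{prop}

\begin{proof}
The inner radial flow is a competitor. For the outer bound in (a), apply Lemma \ref{barrier} to each competitor, with $\phi$ the extended potential of a ball whose radius solves the radial equation with $\eps$ added to $\dot R$. For (b), use in the same way the extended potential of $\{d_0<\eps-(t-s)(V_0-\sigma)\}$. Its gradient is nonzero on the boundary by Hopf's lemma, and the strict inequality holds by continuity for small $\eps$ and $t-s$. Then let $\eps\to0$.

\emph{$\K$ is left continuous.} Suppose that $\K$ misses $B_{2r}(x_0)\times[t_0-h,t_0)$. On $U=B_r(x_0)$ take
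$$\phi=\max\{A(\varrho(t)^{-n}-|x-x_0|^{-n}),-1\},\qquad \varrho(t)=\tfrac r2-N(t-t_1).$$
Choose $A$ so that $\phi>1$ on $\partial U$, then $N$ so that Lemma \ref{barrier} applies while $\varrho\ge r/4$, and then $t_1<t_0$ close to $t_0$. All competitors then miss one neighbourhood of $X_0$, so $X_0\notin\K$.

\emph{$\K$ is a subsolution.} Suppose that $(\phi,\alpha)$ violates the inequality at $X_0$. Put
$$\psi=\alpha'\big(\phi-C\phi^2+|x-x_0|^4+(t-t_0)^2\big),$$
with $\alpha'>\alpha$ close to $\alpha$ and $C$ large. Near $X_0$ we have $\Delta\psi<0$ and $V_\psi<H_\psi-|\nabla\psi|^2$. For small $r$, also $\psi>u_{K_{t_0}}$ on $K_{t_0}\cap\partial B_r(x_0)$. By upper semicontinuity this persists for $|t-t_0|\le h$ with $h$ small, and $\psi>0$ on $K_{t_0-h}\cap\overline{B_r(x_0)}$. So for some $\eps>0$, Lemma \ref{barrier} applies to $\psi-\eps$ and every competitor. Hence $X_0\notin\K$, a contradiction.

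Thus $\K$ is the largest competitor. Let a closed ball contained in $K_{t_1}$, or in $\overline{\Omega_0}$ if $t_1=s$, move by mean curvature. Adding it to $\K$ gives a competitor. This proves (c) and the claims at $t=s$. It also shows that the complement of $\OO$ is left continuous.

\emph{$\OO$ is a supersolution.} Suppose that $(\phi,\alpha)$ violates the inequality at $X_0\notin\OO$. Put
$$\psi=\phi+C\phi^2-|x-x_0|^4-(t-t_0)^2+\eps.$$
Take $\alpha'<\alpha$ close to $\alpha$, or $\alpha'=0$ if $\alpha=0$. Near $X_0$ we have $\Delta\psi>0$ and $V_\psi>H_\psi-\alpha'^2|\nabla\psi|^2$. Choose $r$, then $h$, then $\eps$ small, and let $Q=\overline{B_r(x_0)}\times[t_0-h,t_0+h]$. By lower semicontinuity, $\{\psi\ge0\}$ meets the parabolic boundary of $Q$ only inside $\OO$, and $\alpha'\psi\le u_{O_t}\le u_{K_t}$ on its lateral part.

The slices of $\K'=\K\cup(Q\cap\{\psi\ge0\})$ then have potential at least $\alpha'\psi$ in $Q$, since $\max\{u_{K_t},\alpha'\psi\}$ extends subharmonically by $u_{K_t}$. So a test pair $(\phi',\beta)$ at a point of $\K'\setminus\K$ satisfies
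$$V_{\phi'}\ge V_\psi,\qquad H_{\phi'}\le H_\psi,\qquad \beta|\nabla\phi'|\ge\alpha'|\nabla\psi|.$$
Hence $\K'$ is a competitor. It contains a neighbourhood of $X_0$, which contradicts $X_0\notin\OO$.
\end{proof}

\section{Preservation of the condition and consequences}

In this section we show that \eqref{star} persists, in the form of an inclusion between rescaled copies of the flow. We then deduce a bound on the nonlocal term.

\begin{prop}\label{mono}
There are $c>0$ and $\lambda_0>1$ such that
\begin{equation}\label{incl}
\lambda^{-1}K_{\lambda^2t}+\overline{B_{c(\lambda-1)}}\subset K_t\qquad\text{for }t\ge s,\ 1\le\lambda\le\lambda_0.
\end{equation}
\end{prop}

\begin{proof}
Within distance $O(\lambda-1)$ of $\partial\Omega_0$ we have $d_0(x/\lambda)=d_0(x)-(\lambda-1)x\cdot\nu+O((\lambda-1)^2)$. So Proposition \ref{perron}(b) and \eqref{star} give \eqref{incl} at $t=s$. We may assume $c(\lambda-1)\le1-\lambda^{-1}$.

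For $|y|\le c(\lambda-1)$ let $K'_t=(\lambda^{-1}K_{\lambda^2t}+y)\cup\overline{B_\rho}$. Since $\lambda^{-1}\overline{B_1}+y\subset\overline{B_1}$, we have $u_{K'_t}(x)\ge u_{K_{\lambda^2t}}(\lambda(x-y))$. A test pair at a point of the rescaled set therefore gives one for $\K$. Undoing the scaling,
$$V_\phi\ge H_\phi-\lambda^{-1}\alpha^2|\nabla\phi|^2\ge H_\phi-\alpha^2|\nabla\phi|^2.$$
So $\K'$ is a competitor, and $\K'\subset\K$.
\end{proof}

Thus $t^{-1/2}K_t$ is strictly decreasing. With Proposition \ref{perron}(c), this shows that $O_t$ is the interior of $K_t$ and that $\K=\overline\OO$. \emph{Hence $\OO$ is a viscosity solution.} Put $d(\cdot,t)=\dist(\cdot,\R^n\setminus O_t)$.

\begin{prop}\label{grad}
For $t>s$ we have $\Delta d\le C$ in $O_t$. The potentials $u_{K_t}$ and $u_{O_t}$ equal one continuous function $u(x,t)$, and $u\le Cd$. The constant does not depend on $t$.
\end{prop}

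\begin{proof}
Let $\varphi$ touch $d(\cdot,t_0)$ from below at $x\in O_{t_0}$, and let $x_0$ be a nearest point of the complement. Then $|\nabla\varphi(x)|=1$, and the second derivative of $\varphi$ at $x$ in the direction $x-x_0$ is nonpositive. Since $O_t\supset\sqrt{t/t_0}\,O_{t_0}$ for $t\le t_0$, the function
$$\phi(y,t)=\varphi\big(\sqrt{t_0/t}\,y+x-x_0\big)-d(x,t_0)$$
tests $\OO$ at $(x_0,t_0)$ with $\alpha=0$. So $H_\phi\ge V_\phi\ge-C_0$, where $C_0=R_0/(2s)$. This gives $\Delta\varphi(x)\le C_0$.

Consequently $1-e^{-C_0d}$ is superharmonic in $O_t$. As $d\ge\rho-1$ on $B_1$, we get $u_{O_t}\le Cd$. The same barrier works in the open sets $\lambda O_{t/\lambda^2}$, which decrease to $K_t$ as $\lambda\downarrow1$. So $u_{K_t}\le Cd$ as well, and the two potentials solve the same Dirichlet problem. Their common value is both upper and lower semicontinuous.
\end{proof}

If $\phi\ge0$ on $K_{t_0}$ near $x_0$, then $d\le2\phi/|\nabla\phi(X_0)|$ on $K_{t_0}$ near $x_0$. Hence, in the viscosity sense,
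\begin{equation}\label{local}
H-C\le V\le H.
\end{equation}

Fix a large exponent $p>n+2$. A boundary point of $\OO$ is \emph{regular} if near it $\OO$ is the subgraph of a function $g$ in the parabolic Sobolev space $W^{2,1}_p$.

\begin{prop}\label{boot}
Near a regular point, all spatial derivatives of $g$, $g_t$ and $u$ are continuous, those of $u$ up to the boundary, and \eqref{flow} holds classically. Interior bounds for these derivatives depend only on the norm of $g$ and the constant in Proposition \ref{grad}. They hold uniformly for parabolic dilations from scales $r\le1$, with $u$ scaled as a length.
\end{prop}

\begin{proof}
Since $\nabla g$ is H\"older continuous, $u(\cdot,t)$ is uniformly $C^{1,\gamma}$ up to the graph for some $\gamma>0$. As $u$ is continuous, so is $\nabla u$. At almost every point $g$ has a second order parabolic expansion. Testing there from both sides, with $\alpha|\nabla\phi|$ close to $|u_\nu|$, gives
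$$g_t=\Big(\delta_{ij}-\frac{g_ig_j}{1+|\nabla g|^2}\Big)g_{ij}+u_\nu^2\sqrt{1+|\nabla g|^2}.$$
Now alternate the elliptic Schauder estimate for $u$ with the parabolic Schauder estimate for data that are H\"older continuous in space only \cite{Br}. Each round gains one spatial derivative. Dilation only multiplies the last term by $r$.
\end{proof}

Finally we make the flow monotone. Given $t_0>s$, use the variables
$$y=\sqrt{t_0/t}\;x,\qquad \tau=t_0\log(t/t_0),$$
for $\tau\in[a,b]$, where $-a=b=\frac12t_0\min\{1,\log(t_0/s)\}$. This change does not affect tangent flows at time $t_0$. It turns \eqref{flow} into
\begin{equation}\label{resc}
V=H+\frac{y\cdot\nu}{2t_0}-f,\qquad f=e^{\tau/(2t_0)}u_\nu^2,
\end{equation}
where $u_\nu$ is still computed in the original variables.

By \eqref{incl}, the slices of $\K$ and $\OO$ become $\{w\ge\tau\}$ and $\{w>\tau\}$ for a Lipschitz function $w$ with values in $[a,b]$. In particular
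\begin{equation}\label{speed}
V\ge c(t_0)>0\quad\text{at regular points, in the new variables.}
\end{equation}
By \eqref{local}, we have $|V-H|\le\Lambda$ in the viscosity sense, with $\Lambda$ independent of $t_0$. By Proposition \ref{perron}(c), $w$ cannot be touched from below at a point $y_0\in\{a<w<b\}$ by a function $w(y_0)-C|y-y_0|^4$.

\section{Smooth approximation and limit flows}

In this section and the next we use only the local information just obtained. We write $(x,t)$ again for the variables.

\begin{defi}
Let $\Lambda>0$. A \emph{$\Lambda$-flow} on $(a,b)$ is a Lipschitz function $w:\R^n\to[a,b]$, equal to $a$ outside a bounded set, that is a viscosity solution of
$$1-\Lambda|\nabla w|\le-|\nabla w|\dv\frac{\nabla w}{|\nabla w|}\le1+\Lambda|\nabla w|\quad\text{in }\{a<w<b\}.$$
This means that the inequalities hold for test functions with nonzero gradient, and that quartic touching from below does not occur.
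\end{defi}

\begin{prop}\label{approx}
Let $w$ be a $\Lambda$-flow, $\delta>0$ and $U=\{a+4\delta<w<b-4\delta\}$. For all small $\eps>0$ there is a smooth function $v$ with $|v-w|\le3\delta$ on $U$ such that the hypersurfaces
$$N_t=\partial E_t,\qquad E_t=\{(x,z)\in U\times\R:\ \eps z<v(x)-t\},$$
move in $U\times\R$ with $V>0$ and $|V-H|\le2\Lambda$.
\end{prop}

\begin{proof}
Regard $w$ as a function on a large flat torus. Choose smooth functions as follows:
\begin{itemize}
\item $w_\delta$ takes values in $[a,b]$, and $|w_\delta-w|\le\delta$;
\item $\beta$ is odd, with $\beta'>0$, $|\beta|<2\Lambda$ and $\beta(\delta)=\Lambda$;
\item $\chi\ge0$ vanishes exactly on $\overline U$;
\item $\pi$ is nonincreasing and vanishes exactly on $(-\infty,b]$.
\end{itemize}
With $W=(|\nabla v|^2+\eps^2)^{1/2}$, we solve
\begin{gather*}
-\dv\frac{\nabla v}{W}=\frac1W+G(x,v),\\
G=\beta(w_\delta-v)+\eps^{-2}\big(\chi\cdot(w_\delta-v)+\pi(v)\big).
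\end{gather*}
For small $\eps$ the maximum principle gives $a\le v\le b+1$. Since $G_v<0$, evaluating the equation at a maximum of $v(x+h)-v(x)$ gives $|\nabla v|\le\sup|\nabla_xG|/\inf|G_v|$. The same bounds hold along the linear homotopy from $G$ to $a-v-1/\eps$. So the method of continuity gives a smooth solution.

Let $\overline v$ and $\underline v$ be the upper and lower relaxed limits of $v$ as $\eps\to0$, see \cite{CIL}. Multiply the equation by $W\ge\eps$. Where $\chi>0$ and $v$ stays away from $w_\delta$, the term $GW$ diverges. Testing therefore gives $\overline v\le w_\delta\le\underline v$ outside $\overline U$.

Write $\mathcal Fv=-|\nabla v|\dv(\nabla v/|\nabla v|)$. At points where $\overline v>w+2\delta$ we have $\mathcal F\overline v\le1-\Lambda|\nabla\overline v|$ in the viscosity sense. If there are such points, then for small $\sigma>0$ all maxima of $\overline v-(1+\sigma)w$ are among them, and so lie in $\overline U$. But $\tilde w=(1+\sigma)w$ satisfies $\mathcal F\tilde w\ge1+\sigma-\Lambda|\nabla\tilde w|$ near $\overline U$. Double the variables with the penalty $N|x-y|^4$. A maximum with $x=y$ would give quartic touching of $w$ from below. At a maximum with $x\neq y$, the Crandall-Ishii lemma \cite{CIL} gives $1+\sigma\le1$. Hence $\overline v\le w+2\delta$.

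At points where $\underline v<w-2\delta$ we have $\mathcal F\underline v\ge1+\Lambda|\nabla\underline v|$. Quartic touching from below is impossible at such points, since it would give $0\ge1$ in the limit. Comparison with $(1-\sigma)w$ shows in the same way that $\underline v\ge w-2\delta$.

So $|v-w|\le3\delta$ for small $\eps$, and then $G=\beta(w_\delta-v)$ on $U$. Finally, $N_t$ has $V=1/W$ and $H=1/W+G$.
\end{proof}

The unit normals of the vertical translates of $N_t$ form a vector field with divergence $H\ge-2\Lambda$. The divergence theorem in $F\setminus E_t$ gives
\begin{equation}\label{om}
\HH^n(N_t\cap F)\le\HH^n(\partial F\setminus E_t)+2\Lambda|F|.
\end{equation}
This holds for bounded Lipschitz open sets $F\subset\subset\{w>a\}\times\R$ and $a<t<b$, once $\delta$ and $\eps$ are small. Here $E_t$ is understood to contain the part of $F$ over $\{w\ge b-4\delta\}$. In particular the area ratios are locally bounded.

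The Gaussian area ratio of $N_t$ at $X_0$ and scale $r$ is the integral over $N_{t_0-r^2}$ of the backward heat kernel centred at $X_0$. Huisken's monotonicity formula \cite{Hu} holds for these ratios up to a factor $e^{C\Lambda^2r^2}$ and the usual localisation error.

A \emph{blow-up sequence} is a sequence of $\Lambda_j$-flows $w_j$ on $(a_j,b_j)$ such that $\Lambda_j\to0$, $-a_j,b_j\to\infty$, and each ball lies in $\{w_j>a_j\}$ for large $j$. Parabolic dilations of a $\Lambda$-flow are the main example. We write $K^j_t=\{w_j\ge t\}$.

After passing to a subsequence, the closed sets $\{w_j\ge t\}$ and $\{w_j\le t\}$ converge in space-time, in the Kuratowski sense, to a set $\K$ and to the complement of an open set $\OO$. Then $\{w_j=t\}$ converges to $\M=\K\setminus\OO$, and the slices $K_t$, $O_t$ are nonincreasing.

Choose approximations $N^j_t$ of $w_j$ with $\delta_j,\eps_j\to0$ as fast as needed. Ilmanen's compactness theorem \cite[\S7]{I1} is unaffected by a forcing that tends uniformly to zero, so a subsequence converges to an integral Brakke flow. Vertical translation by $z$ is a time shift by $\eps_jz$. Hence the limit is $\mu_t\times dz$ for almost every $t$, where $\mu_t$ is an integral Brakke flow in $\R^n$ \cite[\S8]{I1}.

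We call $(\K,\OO,\mu)$ a \emph{limit flow}. By a diagonal argument, limits of translates and dilates of limit flows are limit flows. They have the following properties.
\begin{enumerate}
\item[(F1)] The Gaussian density is at least $1$ at every point of $\M$, and $\M$ is the space-time support of $\mu$.
\item[(F2)] For almost every $t$ and every bounded Lipschitz open set $F$, we have $\mu_t(F)\le\HH^{n-1}(\partial F\setminus O_t)$. In particular the area ratios are bounded by $C(n)$.
\item[(F3)] If $K_{t_1}\setminus O_{t_2}$ has measure zero in an open set $U$, then $\mu_t$ is stationary in $U$ for almost every $t\in(t_1,t_2)$.
\end{enumerate}
Indeed, (F1) follows from the monotonicity formula for $N^j_t$. For (F2), apply \eqref{om} to $F\times(0,\ell)$ and let $\ell\to\infty$. For (F3), note that $\iint|H|\le\iint V+o(1)$ on $N^j_t$, and that $\iint V$ is the volume swept out, which tends to zero over compact subsets of $U$.

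For a single $\Lambda$-flow, we fix once and for all a sequence of approximations whose area measures converge, and use its dilations in any blow-up. The limit measures inherit the almost monotonicity formula. As in \cite{W1}, every tangent flow is then self-similar for $t<0$.

We use the local regularity theorem of Kasai-Tonegawa \cite[Theorem 8.7]{KT}, together with linear $L^p$ estimates \cite{LSU}, in the following form.
\begin{enumerate}
\item[(R)] Let smooth embedded flows with $\sup|V-H|\to0$ converge as measures, in an open set of space-time, to a static hyperplane of multiplicity one. Then on compact subsets they are eventually graphs, and these tend to zero in $W^{2,1}_p$.
\end{enumerate}

A blow-up sequence \emph{converges with $m$ sheets near $X$} if, in a fixed neighbourhood of $X$ and for large $j$, the set $\{w_j=t\}$ consists of $m$ disjoint graphs which converge in $W^{2,1}_p$ to smooth mean curvature flows.

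\begin{lem}\label{one}
Suppose that a tangent flow of a limit flow at $X$ is, for $t<0$, a hyperplane of multiplicity one. Then the blow-up sequence converges with one sheet near $X$, and $\{w_j>t\}$ lies on exactly one side of the sheet.
\end{lem}

\begin{proof}
Let $P$ be the hyperplane. By (R), the slices $O_t$ of the tangent flow equal a half-space for $t<0$. The support of a Brakke flow avoids large shrinking spheres, so $\M\subset P\times\R$. Hence $O_t$ is the same half-space for all $t$, and $\M=P\times\R$. By (F1)--(F3) the multiplicity is one at almost all times.

We claim that, for some small $r$ and all large $j$, the dilation of $w_j$ about $X$ at scale $r$ is a graph in the unit cylinder, with norm at most $1$. Otherwise a diagonal sequence of such dilations, with its approximations, would contradict (R). The graphs solve the equation of mean curvature flow up to an error that tends uniformly to zero. So they converge in $W^{2,1}_p$ on smaller sets.
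\end{proof}

\section{Separation of sheets}

In this section we extend Lemma \ref{one} to hyperplanes of multiplicity two. A limit flow is \emph{static} if $\K=K\times\R$ and $\OO=O\times\R$. We then put $M=K\setminus O$.

We need the theorem of Wickramasekera \cite[Section 3]{Wi}. It concerns a stationary integral varifold of codimension one in $\R^n$ whose regular part is stable, and which has no tangent cone supported on three or more half-hyperplanes with a common boundary. The singular set of such a varifold has dimension at most $n-8$, and is empty if $n\le7$. Moreover, given a mass bound, if its support is close enough to a hyperplane in a ball, then in a smaller ball it is a union of minimal graphs with uniform estimates. For $n=2$ one applies this to the product with a line.

\begin{lem}\label{static}
For a static limit flow, $\mu_t$ is stationary with support $M$ for almost every $t$, and $M$ is smooth outside a closed set of dimension at most $n-8$. At a smooth point, the multiplicity is the number of sides of $M$ that are not in $O$.

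Moreover, there is $\eta_0(n)>0$ with the following property. If $M$ meets $B_{r/2}(x)$ and $M\cap B_{4r}(x)$ lies within $\eta_0r$ of a hyperplane, then $M\cap B_r(x)$ is smooth, with second fundamental form $|A|\le C/r$.
\end{lem}

\begin{proof}
Apply (F1) and monotonicity at $(x,t+r^2)$, and use the area bounds. This gives $\mu_t(B_r(x))\ge cr^{n-1}$ for $x\in M$ and $r>0$. So $M$ is the support of $\mu_t$ and has measure zero. By (F3), $\mu_t$ is stationary for almost every $t$, and by Brakke's inequality it is nonincreasing in $t$.

At a smooth point, (F2) bounds the multiplicity by the number of sides not in $O$. If the multiplicity is one, it stays one at later times, and Lemma \ref{one} shows that one side is in $O$. This proves the statement on multiplicities.

Let $\zeta\ge0$ have compact support in the smooth part. Apply (F2) to the set of points within normal distance $\eps\zeta+\delta$ of a neighbourhood of its support, and let $\delta\to0$. The graphs of $\eps\zeta$ over the sides not in $O$ then have at least as much area as the corresponding part of $\mu_t$. Expanding in $\eps$ gives $\int|A|^2\zeta^2\le\int|\nabla\zeta|^2$.

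The support of a tangent cone is again the set $M$ of a static limit flow. Suppose that it consists of three or more half-hyperplanes with a common boundary. By stationarity, every wedge between them has angle less than $\pi$. Choose a wedge not in $O$, and let $m_1,m_2$ be the multiplicities of its faces. In its cross-section take the isosceles triangle with two unit sides on these faces, and base $b<2$. Apply (F2) to a thin neighbourhood of the product of this triangle with $(0,\ell)^{n-2}$, and let $\ell\to\infty$. We get
$$m_1+m_2\le(m_1-1)+(m_2-1)+b,$$
which is false.

So Wickramasekera's theorem applies. In the last statement, $M$ is also close to every point of the hyperplane near $x$, by compactness and the constancy theorem.
\end{proof}

Fix $\eta\le\eta_0/4$, small enough for the next lemma. A set is \emph{thin in $B_r(x)$} if its part in that ball lies within $\eta r$ of a hyperplane through $x$.

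\begin{lem}\label{hole}
Let $w$ be a $\Lambda$-flow on $(a,b)$ with $\Lambda\le\eta$, $-a,b\ge1/\eta$ and $B_{1/\eta}\subset\{w>a\}$. If $\{w\ge0\}$ is thin in $B_4$ and misses $B_1$, then $\{w\ge1\}$ misses $B_2$.
\end{lem}

\begin{proof}
Otherwise, letting $\eta\to0$, we find a limit flow such that $K_1$ meets $\overline{B_2}$, while $K_t\cap B_4\subset P\setminus B_1$ for all $t>0$ and some hyperplane $P$ through $0$. By (F3) and the constancy theorem, $\mu_t(B_4)=0$ for almost every $t>0$. So $M_1$ misses $B_4$ by (F1). The open set $O_1\cap B_4$ lies in $P$, so it is empty too. This is a contradiction.
\end{proof}

The next proof uses White's stratification theorem \cite{W1}. For a tangent flow of an integral Brakke flow, count the dimension of its spatial translation symmetries for $t<0$, and add $2$ if it is static. The points at which every tangent flow has count at most $k$ form a set of parabolic dimension at most $k$.

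\begin{lem}\label{liouville}
Consider a limit flow whose Gaussian ratios are all at most $2$. Suppose that $K_t$ meets $\overline{B_1}$ for every $t$, and that $K_1$ is thin in $B_R$ for every $R\ge2$. Then the flow is static, and $K$ is a hyperplane or the slab between two parallel hyperplanes.
\end{lem}

\begin{proof}
Time translates converge to a static limit flow with $K_\infty=\bigcap_tK_t$. This set meets $\overline{B_1}$ and is thin in all large balls. By Lemma \ref{static} with $r\to\infty$, the corresponding set $M$ is a nonempty union of parallel hyperplanes. Their total multiplicity is at most $2$, and $K_\infty$ contains no half-space. So $K_\infty$ is a hyperplane or a slab. Choose a hyperplane $P\subset K_\infty$.

Suppose first that a tangent flow at some point is, for $t<0$, a hyperplane of multiplicity two. Then equality holds in the monotonicity formula at that point, so the flow is this double hyperplane at all earlier times. By (F2), $O_t$ is empty at those times. Since $K_t$ is nonincreasing and contains $P$, we get $K_t=P$ for all $t$.

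Suppose now that there is no such point. A tangent flow with count at least $n-1$ is a hyperplane for $t<0$. For static ones this follows from Lemma \ref{static}, and for the others it is immediate. Its multiplicity must be one. By Lemma \ref{one} and the stratification theorem, outside a closed set $Z$ of parabolic dimension at most $n-2$, the set $\M$ is a smooth flow with $\OO$ on exactly one side. The smooth part is dense in $\M$.

Since $P\subset K_t$, the smooth part can meet $P\times\R$ only tangentially, and from one side. By the strong maximum principle it then coincides locally with $P$ at earlier times. It does so at later times because $K_t$ is nonincreasing. So the smooth part splits into three relatively open pieces $\mathcal R^+,\mathcal R^0,\mathcal R^-$, lying above, on and below $P$.

At least two pieces are nonempty. Indeed, if $\mathcal R^-$ is empty, then the lower open half-space misses $\M$, and by thinness it misses $\K$. So $P\times\R\subset\M$, and $\mathcal R^0\ne\emptyset$. The same holds for $\mathcal R^+$. And $\mathcal R^\pm$ are not both empty, since $\OO\neq\emptyset$.

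Each piece satisfies Huisken's monotonicity formula by itself. To see this, cover compact parts of $Z$ by parabolic cylinders with $\sum r_i^{n-1}$ arbitrarily small. The associated cut-off functions satisfy
$$\iint\big(|\chi_t|+|\nabla\chi|^2\big)\,d\mu_t\,dt\le C\sum r_i^{n-1}.$$
As $H$ is locally square integrable, they contribute no error in the limit; compare the treatment of small singular sets in \cite{CCMS}.

The Gaussian ratio of a nonempty piece has a limit at infinite scale. This limit is at least $1$ and does not depend on the centre. The limits add up to at most $2$. So exactly two pieces are nonempty, and equality holds in the monotonicity formula for each of them at each of its points. That is,
$$2(t_0-t)H(x,t)=(x-x_0)\cdot\nu(x,t)$$
for any two points of one piece with $t<t_0$. Letting $(x_0,t_0)$ approach $(x,t)$ along the normal trajectory gives $2H=H$. So $H=0$, and each piece lies in a fixed hyperplane.

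Off these two hyperplanes, $O_t$ is therefore independent of $t$. By density of the smooth part, $\K=\overline\OO$ and $\M=\partial\K$. So the flow is static, with $K=K_\infty$.
\end{proof}

\begin{thm}\label{two}
Suppose that a tangent flow of a limit flow at $X$ is a static hyperplane of multiplicity two. Then the blow-up sequence converges with two sheets near $X$, and $\{w_j\ge t\}$ is the region between them.
\end{thm}

\begin{proof}
By the diagonal argument in Lemma \ref{one}, we may assume that the limit flow itself is $P=\{x_n=0\}$ with multiplicity two. Then $\OO$ is empty. By monotonicity in time, $K^j_t\to P$ for each $t$.

\emph{Step 1. For large $j$ and $y\in B_4\setminus K_1^j$, any two nearest points to $y$ in $K^j_1$ are within $\frac12\dist(y,K^j_1)$ of each other.}

Suppose that this fails at $y_j$. Let $x_j$ be a nearest point and $\rho_j=|x_j-y_j|$. Since $K_1^j\to P$, we have $\rho_j\to0$. Let $r_j\ge\rho_j$ be the least number such that $K^j_1$ is thin in $B_r(x_j)$ for all $r\in(r_j,1]$. Then $r_j\to0$.

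We claim that $K^j_2$ meets $B_{r_j}(x_j)$. If not, apply Lemma \ref{hole} successively at the scales $r_j,2r_j,4r_j,\dots$ up to $1/4$. Thinness persists at later times, and the total waiting time is less than $1$. So $K_3^j$ misses $B_{1/4}(x_j)$, contrary to $K^j_3\to P$.

Dilate about $(x_j,1)$ at scale $r_j$ and take a limit flow. By the claim, all its slices meet $\overline{B_1}$. Its slice at time $1$ is thin in $B_R$ for all $R\ge2$. By the almost monotonicity formula, its Gaussian ratios are at most those of the double hyperplane, which are at most $2$. By Lemma \ref{liouville} it is a static hyperplane or slab, with $0\in M$.

If it is a hyperplane, then $K^j_1$ is thin in $B_r(x_j)$ for $r_j/2\le r\le2r_j$ and large $j$. This forces $r_j=\rho_j$. If it is a slab, the convergence near $0$ is $C^1$ by Lemmas \ref{static} and \ref{one}. In either case, a subsequence of $(K^j_1-x_j)/\rho_j$ converges to a convex set. The nearest point projection onto a convex set is unique, so we have a contradiction.

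\emph{Step 2. For large $j$, the points $\pm e_n$ lie in different components $A^\pm$ of $B_3\setminus K^j_1$.}

By Step 1 and a partition of unity, there is a smooth vector field $\xi$ on $B_4\setminus K^j_1$ with $|\xi|\le1$ and $\xi(y)\cdot(y-x)\ge\frac14|y-x|$ for every nearest point $x$. Along its flow, $\dist(\cdot,K_1^j)$ increases at rate at least $1/4$.

Suppose that a path joins $e_n$ to $-e_n$ in $B_3\setminus K^j_1$. Move it by this flow for time $1/10$. The new path still crosses $P$ inside $B_4$, and it stays at distance at least $1/40$ from $K^j_1$. This contradicts $K^j_1\to P$.

\emph{Step 3.} For $|t|\le1/2$ and bounded $z$, the part of a close approximation $N^j_t$ over $B_3$ projects into $\{w_j<1\}$. So it splits into two disjoint flows, one over $A^+$ and one over the other components.

Consider a segment parallel to $e_n$ from $\{x_n=1\}$ to $\{x_n=-1\}$, with $|(x_1,\dots,x_{n-1})|<2$. It starts in $A^+$ and ends in $A^-$, at points where $w_j<-1$, and it leaves each of these sets at a point where $w_j=1$. So both flows cross it, at every bounded height $z$. Each therefore has limiting multiplicity at least one, and hence exactly one.

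By (R), both are graphs with uniform estimates. This holds for all sufficiently close approximations, so $\{w_j=t\}$ consists of two such graphs. They are disjoint, since they lie in $A^+$ and $A^-$, and $w_j>t$ between them.
\end{proof}

\section{Classification of tangent flows}

We return to the solution of \eqref{flow}, in the variables \eqref{resc}. Fix a boundary point $X$ at time $t_0$. We identify a tangent flow at $X$ with its varifold at time $-1$. Let $\mathcal T$ be the set of these varifolds. It is compact, and it is connected because dilations depend continuously on the scale.

A \emph{shrinker} is an integral varifold of codimension one, with bounded area ratios, that satisfies $\vec H=-x^\perp/2$. We use the following facts about shrinkers whose singular set has dimension at most $n-8$.
\begin{enumerate}
\item[(S1)] The support is connected, by the Frankel property \cite{CCMS}. Hence the regular part is connected \cite[Theorem A]{I2}.
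\item[(S2)] If the regular part is oriented and $H\ge0$, then the shrinker is a stationary cone or is supported on a cylinder $\mathbb S^k(\sqrt{2k})\times\R^{n-1-k}$ (Zhu \cite{Z1}).
\item[(S3)] For a nonflat stationary cone with oriented regular part, the supremum of $\int(|A|^2\zeta^2-|\nabla\zeta|^2)\big/\int\zeta^2$, over $\zeta$ compactly supported in the regular part of the link, is at least $n-2$ (Zhu \cite[Theorem 0.1]{Z2}).
\end{enumerate}

\begin{prop}\label{tangent}
Either all elements of $\mathcal T$ are cylinders of multiplicity one with $k\ge1$, or all are stationary cones. Each has a singular set of dimension at most $n-8$, and constant multiplicity one or two. The dilations converge with that number of sheets near every smooth point with $t<0$.
\end{prop}

\begin{proof}
A tangent cone of an element of $\mathcal T$ gives a static limit flow. By Lemma \ref{static}, it is a hyperplane if it is invariant under more than $n-8$ independent translations. By the stratification theorem for varifolds \cite{W1}, outside a set of dimension at most $n-8$ some tangent cone is a hyperplane. At such points Lemma \ref{one} or Theorem \ref{two} applies.

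If there are two sheets, their limits are ordered and touch. So they coincide, by the strong maximum principle and self-similarity. They move in opposite directions, and hence $H=0$.

By (S1) the multiplicity is constant. If it is two, then $x^\perp=0$, and we have a cone. If it is one, then $O_{-1}$ orients the regular part, $H\ge0$ because the flow is monotone, and (S2) applies. Cones and cylinders with $k\ge1$ form disjoint closed sets, and $\mathcal T$ is connected.
\end{proof}

\begin{prop}\label{nocone}
If $\mathcal T$ consists of cones, then $X$ is regular.
\end{prop}

\begin{proof}
If $\mathcal T$ contains a hyperplane of multiplicity one, we are done by Lemma \ref{one}. We show that the other cases cannot occur. Each cone in $\mathcal T$ gives a static limit flow by time translation, so Lemma \ref{static} applies to it.

\emph{Step 1. A growth estimate.} Call a point $x\in\overline{B_2}$ of a cone \emph{$\delta$-good} if the cone is smooth in $B_\delta(x)$, with $|A|\le1/\delta$ there. By compactness and Lemma \ref{static}, there is $\delta\in(0,1)$ such that every cone in $\mathcal T$ has a $2\delta$-good point in $B_1$.

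Let $\Gamma\in\mathcal T$. On its regular part, consider
$$\mathcal L=\Delta-\tfrac12x\cdot\nabla+|A|^2,$$
which is symmetric for the weight $e^{-|x|^2/4}$. The singular set has zero capacity. Testing with approximations of the constant $1$ shows that the top of the Dirichlet spectrum of $\mathcal L$ is nonnegative.

If $\Gamma$ is nonflat with multiplicity one, then $n\ge8$, and the top of the spectrum exceeds $1/2$. Indeed, by (S3) choose $\zeta$ on the link with quotient at least $n-3$, and test with $\zeta/r$, where $r=|x|$. This function has finite energy, and the radial computation is
$$\Big(\partial_r^2+\frac{n-2}r\partial_r-\frac r2\partial_r+\frac{n-3}{r^2}\Big)\frac1r=\frac1{2r}+\frac1{r^3}.$$

So we can choose a smooth connected domain $D$, compactly contained in the regular part and containing all $\delta$-good points, on which the top Dirichlet eigenvalue is at least $\gamma/2$. Here we take $\gamma=-1/2$ if $\Gamma$ has multiplicity two, and some $\gamma>1$ if $\Gamma$ is nonflat with multiplicity one.

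Let $x_*$ be a $2\delta$-good point and $0<\theta\le1/2$. Suppose that $h_j\ge0$ are $W^{2,1}_p$ functions on
$$\{(x,t):x\in\sqrt{-t}\,D,\ -1\le t\le-\theta^2\},$$
with $h_j\ge1$ on $B_{\delta/2}(x_*)$ at $t=-1$, and with $\mathcal P_jh_j\ge-o(1)$. Here $\mathcal P_j$ are linear operators converging to $\partial_t-\Delta-|A|^2$, the leading coefficients uniformly and the others in $L^p$. We claim that
\begin{equation}\label{growth}
\liminf_{j\to\infty}h_j(\theta x,-\theta^2)\ge c\,\theta^{-\gamma}
\end{equation}
uniformly over the $\delta$-good points $x$, with $c>0$ independent of $\theta$ and $x_*$.

To prove this, solve the limit equation with zero lateral data, and with initial datum a cut-off function between $B_{\delta/4}(x_*)$ and $B_{\delta/2}(x_*)$. In the variables $x/\sqrt{-t}$ and $-\log(-t)$ this is the heat equation of $\mathcal L$ on $D$. The strong maximum principle and comparison with the first eigenfunction give the bound \eqref{growth} for this solution. By linear $L^p$ theory \cite{LSU}, it is the uniform limit of solutions of the corresponding problems for $\mathcal P_j$, and these lie below $h_j$.

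\emph{Step 2. Choice of scales.} Consider the dilation of the flow about $X$ at scale $2^{-i}$. Choose a nearest cone in $\mathcal T$, for a metric inducing weak convergence, and a $2\delta$-good point $x_i\in B_1$ of that cone. Let $G_i$ be the part of the dilated boundary at time $-1$ in $\overline{B_\delta(x_i)}$.

By Proposition \ref{tangent}, for $i\ge i_0$ the set $G_i$ is nonempty, compact, and consists of regular points. If a subsequence of the dilations converges to $\Gamma$, then the limits of $x_i$ are $2\delta$-good points of $\Gamma$, and the limit points of $G_i$ are $\delta$-good.

In each of Steps 3 and 5 we define numbers $m_i>0$ with $\liminf m_i=0$. We then choose $i_j\to\infty$ with
\begin{equation}\label{record}
m_{i_j}\le m_i\quad\text{for }i_0\le i\le i_j,
\end{equation}
such that the dilations of index $i_j$ converge to a cone $\Gamma$. For fixed $k$, those of index $i_j-k$ converge to the same cone. We put $\theta=2^{-k}$.

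\emph{Step 3. No cone has multiplicity two.} Suppose that one does. At a point of $G_i$, take the length of the longest inward normal segment inside the dilated domain, truncated at $1$. Let $m_i$ be the infimum of this length over $G_i$. Along a convergent subsequence, $m_i\to0$ exactly when the limit has multiplicity two. So $\liminf m_i=0$, and $\Gamma$ has multiplicity two.

In the dilation of index $i_j-k$, let $h_j>0$ be the gap between the two sheets along the normals of $\Gamma$. It agrees with the length above up to a factor $1+o(1)$.

Now we use the sign $f\ge0$ in \eqref{resc}. The equation $V=H+y\cdot\nu/(2t_0)$ does not depend on the orientation. The upper sheet is a supersolution of it, and the lower sheet is a subsolution. Both converge to $\Gamma$ in $W^{2,1}_p$. Subtracting the two inequalities gives $\mathcal P_jh_j\ge0$, with $\mathcal P_j$ as in Step 1.

Apply \eqref{growth} to $2h_j/m_{i_j-k}$. Since lengths are multiplied by $\theta^{-1}$ on passing to index $i_j$, for large $j$ we get
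$$m_{i_j}\ge c\,\theta^{-1-\gamma}m_{i_j-k}=c\,\theta^{-1/2}m_{i_j-k}.$$
For large $k$ this contradicts \eqref{record}.

\emph{Step 4. The potential is negligible at a nonflat cone.} We are left with the case that all cones in $\mathcal T$ are nonflat, with multiplicity one. Dilate $u$ as a length. By Proposition \ref{grad}, along any sequence of dilated times with a negative limit, a subsequence converges to a harmonic function $u_\infty$ in the open cone $O$ bounded by $\Gamma$. Moreover $0\le u_\infty\le Cd$, where $d=\dist(\cdot,\R^n\setminus O)$ is superharmonic in $O$.

We show that $u_\infty=0$. On a component of $O\cap\mathbb S^{n-1}$, let $\varphi>0$ be the first Dirichlet eigenfunction, with eigenvalue $\alpha(\alpha+n-2)$ and $\alpha\ge0$. Then
$$0\le\int u_\infty(r\omega)\varphi(\omega)\,d\omega=a_1r^\alpha+a_2r^{2-n-\alpha}\le Cr\quad\text{for all }r>0.$$
So $u_\infty$ vanishes on this component unless $\alpha=1$.

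If $\alpha=1$, testing the inequality $\Delta d\le0$ against $\varphi$ shows that $d$ is harmonic there. Since $|\nabla d|=1$, Bochner's formula shows that $d$ is linear. The component is then a half-space, and $\Gamma$ is a hyperplane by (S1). This has been excluded.

By Proposition \ref{boot}, near smooth points of $\Gamma$ the dilated boundaries converge smoothly in space, and the dilated potentials tend to zero with all spatial derivatives. So the forcing in the $i$-th dilation, which is $2^{-i}f$, is $o(2^{-i})$ in the spatial $C^2$ norm.

\emph{Step 5. No cone is nonflat.} At regular points put
$$Y=H+\frac{y\cdot\nu}{2t_0}=V+f.$$
By \eqref{speed}, $Y\ge c>0$. Along normal trajectories we have $\partial_\tau H=\Delta V+|A|^2V$ and $\partial_\tau\nu=\nabla V$. Therefore
$$\partial_\tau Y=\Big(\Delta+\frac{y\cdot\nabla}{2t_0}+|A|^2-\frac1{2t_0}\Big)(Y-f).$$
No time derivative of $f$ appears.

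Let $m_i$ be the infimum over $G_i$ of the dilated function $2^{-i}Y$. Then $m_i\ge c2^{-i}$. Also $m_i\to0$, because the cones are minimal. In the dilation of index $i_j-k$, let $h_j$ be the dilated $Y$ divided by $m_{i_j-k}$. By Step 4 and the lower bound for $m_i$, we have $\mathcal P_jh_j=o(1)$.

Curvatures are multiplied by $\theta$ on passing to index $i_j$. So \eqref{growth} gives, for large $j$,
$$m_{i_j}\ge c\,\theta^{1-\gamma}m_{i_j-k}.$$
Since $\gamma>1$, this contradicts \eqref{record} for large $k$.
\end{proof}

\section{Long term behaviour and proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was shown in Section 3. Let $S$ be the set of boundary points of $\OO$ with $t>s$ that are not regular. Outside $S$, Proposition \ref{boot} applies. At points of $S$, Propositions \ref{tangent} and \ref{nocone} give statement (2).

\emph{The size of $S$.} A tangent flow at $X\in S$ is monotone, so $K_t$ is the solid cylinder for $t<0$. For $t\ge0$ it lies in the axis, and for $t>0$ it is empty by (F1). By Lemma \ref{one}, limits of dilated singular points lie on the axis at time $0$.

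Hence for every $\eps>0$ there is $r(X,\eps)>0$ with the following property. For $r<r(X,\eps)$, the part of $S$ in the parabolic ball of radius $r$ about $X$ lies within $\eps r$ of a spatial $(n-2)$-plane through $X$. Split $S$ into the countably many sets on which $r(X,\eps)>1/l$. The part of such a set in a small ball of radius $r$ centred on it is covered by $C\eps^{2-n}$ balls of radius $2\eps r$, again centred on it. Iterating, and then letting $\eps\to0$, gives parabolic dimension at most $n-2$.

\emph{Uniqueness.} Let $\OO'$ be another solution. By maximality $\overline{\OO'}\subset\K$, so $\OO'\subset\OO$. For the converse, let $1<\lambda\le\lambda_0$ and $K^\lambda_t=\lambda^{-1}K_{\lambda^2t}$. Put $\delta(t)=\frac12c(\lambda-1)e^{-t}$, with $c$ as in \eqref{incl}. We claim that
$$\dist(K^\lambda_t,\R^n\setminus O'_t)>\delta(t)\quad\text{for all }t\ge s.$$
Letting $\lambda\to1$ then gives $\OO\subset\OO'$.

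The claim holds at $t=s$ by \eqref{incl}. At a first time $t_1$ of failure, equality holds, by \eqref{incl} and the left continuity of the complement of $\OO'$. So there are $x_1\in\partial K^\lambda_{t_1}$ and $y$ with $|y|=\delta(t_1)$ and $x_1+y\notin O'_{t_1}$.

Suppose that $(x_1,t_1)$ is a singular point of $K^\lambda$. By (2), $K^\lambda_{t_1-r^2}\supset B_r(x_1)$ for small $r$. Hence $O'_{t_1-r^2}$ contains the ball of radius $\delta(t_1)+r$ about $x_1$. Comparing the supersolution with shrinking balls, with $\alpha=0$, we find that $O'_{t_1}$ contains the concentric ball of radius $\delta(t_1)+r-Cr^2$. For small $r$ this ball contains $x_1+y$, a contradiction.

So the point is regular, and $y=\delta(t_1)\nu$. The sets $K^\lambda_t+e^{t_1-t}y$ touch $\OO'$ from inside for $t\le t_1$. As in Proposition \ref{mono}, $u_{O'_{t_1}}$ dominates $u(\lambda(\cdot-y),\lambda^2t_1)$. Let $q$ be the slope of the latter function at the contact point. The supersolution property bounds the inward speed of the touching sets by $H-q^2$. But this speed equals $H-\lambda^{-1}q^2+\delta(t_1)$, a contradiction.

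The argument also works on a bounded time interval, since a subsolution can be continued by $\overline{B_\rho}$. So our solution agrees with the smooth flow. The latter exists for a short time by \cite[Theorem 1.1]{Yu}, and hence $S$ stays away from the initial time.

\emph{Asymptotics.} By Proposition \ref{perron}(a), $O_t$ lies between two balls whose radii converge exponentially to $R_{opt}$. We claim that there are $r>0$ and $T$ such that, at every boundary point with $t_0\ge T$, the dilation at scale $r$ is a single graph in the unit cylinder, with $W^{2,1}_p$ norm at most $1$.

If not, take $r_j\to0$ and bad points at times $t_j$ so large that the two radii differ from $R_{opt}$ by $o(r_j)$. Use the variables \eqref{resc} with $t_0=t_j$. The constant $\Lambda$ is uniform, and $\{w>a\}$ contains a fixed neighbourhood of $\overline{B_{R_{opt}}}$. So the dilations form a blow-up sequence. Its limit is a static half-space, of multiplicity one by Lemma \ref{static}. This contradicts (R).

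Thus $S$ is compact. For large $t$, Proposition \ref{boot} gives uniform bounds on all spatial derivatives of the local graphs. Interpolating with the exponential Hausdorff convergence gives (3).

\emph{The plane.} Before the first singular time, $\Omega_t$ is isotopic to $\Omega_0$, and so it is connected. If $n=2$, a singularity is a shrinking circle. Shortly before it, $\Omega_t$ would have a small component disjoint from $B_1$. So $S$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Here time starts at $0$. Put $x_0=\frac R2e_n$. The supporting hyperplanes of $\Omega_0$ are at distance at least $R/2$ from the origin. Linear barriers give $|u_\nu|\le(R/2-1)^{-1}$. Since $H=(n-1)/R$, condition \eqref{cy} holds for large $R$.

Suppose that the flow is smooth up to time $T=0.99\,R^2/(2(n-1))$. Then $\Omega_T$ is connected. It contains $B_1$, and it contains $x_0$ by Proposition \ref{perron}(c). Also $\Omega_t\subset B_{2R}$ for all $t$. Consider
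$$\phi=R^2-|x-x_0|^2-1.98(n-1)t+\frac{R^2}{100}\log\frac{2R}{|x|}.$$
This function is strictly superharmonic away from the origin, and positive on $\overline{\Omega_0}$ at $t=0$. For large $R$ it is at least $R^2$ on $\overline{B_1}$ for all $t\le T$.

Suppose that $\phi$ has a first zero on $\overline{\Omega_t}$ with $t\le T$. The zero lies on $\partial\Omega_t$, and $u\le\phi/R^2$ in $\Omega_t$. At this zero $|x|\ge cR$, so $|\nabla\phi|\le CR$ and $u_\nu^2|\nabla\phi|\le C/R$. The trace of $D^2\log|x|$ over any hyperplane is at least $(n-3)/|x|^2\ge0$. Writing $\operatorname{tr}'$ for the trace over the tangent plane, we obtain
$$0\ge\Big(\frac d{dt}-\Delta_{\partial\Omega_t}\Big)\phi=\phi_t-\operatorname{tr}'D^2\phi+u_\nu^2\phi_\nu\ge0.02(n-1)-\frac CR.$$
This is false for large $R$. So $\phi>0$ on $\Omega_T$.

However, on the sphere $|x|=R/4$ at time $T$,
$$\phi\le R^2\Big(0.02-\frac1{16}+\frac{\log8}{100}\Big)<0.$$
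This sphere separates $B_1$ from $x_0$, which contradicts the connectedness of $\Omega_T$.
\end{proof}

\end{document}
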